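\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp bounds on the sub-packetization of MSR codes:\\ The case of fixed rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the node size of erasure codes with optimal repair. We consider linear MDS array codes with $k$ data nodes and $r$ parity nodes in which every data node can be repaired with minimum bandwidth (MSR codes). We ask for the smallest sub-packetization $\ell$ when the rate is fixed and the length grows. For $k=mr$ we show that the answer is $(1+o(1))r^m$, so the codes of Wang, Tamo, and Bruck are asymptotically optimal, including the leading constant. For an arbitrary fixed rate $R$ we determine the answer up to a constant factor: it is $\Theta(r^{\lceil R/(1-R)\rceil})$.

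Alrabiah and Guruswami conjectured that $k\le (r+1)\log_r\ell+O(1)$. For rates bounded away from $1$, our bounds prove the conjecture unless $k/r$ is very close to an integer, and in that case they prove it up to a factor of $1-o(1)$ in $\ell$. We do not resolve the conjecture for rates that tend to $1$.
\end{abstract}

\section{Introduction}

A storage system protected by an MDS code spends much of its traffic on rebuilding single failed nodes. The study of this cost began with \cite{Dimakis10}. Suppose that each of $n=k+r$ nodes holds $\ell$ field symbols, and that a failed node is rebuilt from all the others. Then the helpers must send at least $\ell/r$ symbols each on average. MDS codes that meet this bound are called minimum storage regenerating (MSR) codes, and the number $\ell$ is called their sub-packetization.

For rates up to about $1/2$ there are MSR codes with $\ell=r$ \cite{Rashmi11}. At higher rates, optimal repair was first achieved in the limit of large $\ell$ \cite{Cadambe13}, and then with $\ell$ exponential in $k$ \cite{Tamo13}. Later constructions reduced the exponent to about $k/r$, which makes $\ell$ polynomial in the length whenever the rate is fixed. This was done in \cite{Cadambe11,Wang16} for repair of the data nodes, and in \cite{Sasidharan15,Ye17,Wang26}, among others, for repair of all nodes. In particular, the codes of \cite{Wang16} have $\ell=r^m$ and $k=m(r+1)$ for every $m\ge1$.

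\subsection{Lower bounds on the node size}
Matching lower bounds are available when the helpers send stored symbols without processing them. Such optimal-access codes satisfy $\ell\ge r^{(k-1)/r}$ \cite{Tamo14}, and sharper results for repair of all nodes appear in \cite{Balaji22}. The proofs count how many repair subspaces contain a given coordinate vector, so they do not apply when helpers may send arbitrary linear combinations. The codes of \cite{Wang16} show that this freedom does help.

For general linear repair, \cite{Tamo14} reduced the problem to a question about families of subspaces, and \cite{Goparaju14} proved that $k=O(r\log^2\ell)$. Alrabiah and Guruswami \cite{AG21} improved this to
\begin{equation}\label{eq:AG}
 \ell\ge\Big(\frac{r^2}{r^2-r+1}\Big)^{(k-1)/2},
\end{equation}
and conjectured that the construction of \cite{Wang16} is the best possible:
\begin{equation}\label{eq:conj}
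 k\le (r+1)\log_r\ell+O(1).
\end{equation}
Some small cases were analyzed in \cite{Ihringer23}.

The bound \eqref{eq:AG} is exponential in $k$ for fixed $r$. If instead $k/r$ is fixed, its right-hand side is bounded. As far as we know, the published bounds do not rule out MSR codes of any fixed rate with $\ell=O(r)$.

\subsection{Main results}
Let $\ell^*(k,r)$ be the smallest sub-packetization of a linear MSR code with $k$ data nodes and $r$ parity nodes, over any finite field. As in \cite{AG21,Tamo14,Wang16}, optimal repair is required for the data nodes. Our lower bounds therefore also hold for codes that repair all nodes.

Our first result gives the order of growth of $\ell^*$ at every fixed rate $R=k/n$:
\[
 \ell^*(k,r)=\Theta\big(r^{\lceil R/(1-R)\rceil}\big).
\]
The second result gives the exact asymptotics at the rates $R=m/(m+1)$:
\[
 \ell^*(mr,r)=(1+o(1))\,r^m,\qquad m=1,2,\dots .
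\]
Together they imply that $\ell^*(k,r)\ge(1-o(1))\,r^{k/r}$ as $r\to\infty$, uniformly over rates bounded away from $1$. They also imply the inequality $k\le r\log_r\ell+1$, which is stronger than \eqref{eq:conj}, whenever $(k-1)/r$ is bounded and at distance at least $1/\ln r$ from the integers, and $r$ is large. Precise statements are collected in Sec.~\ref{sec:codes}.

These results fall short of the full conjecture in two ways. The constants depend on the rate, so we obtain nothing new for fixed $r$ and growing $k$. Also, when $k/r$ is close to an integer we lose a factor $1-o(1)$ in $\ell$, and an additive $O(1)$ in \eqref{eq:conj} would need a much smaller loss.

The proofs work with linear functionals that vanish on all but a few of the repair subspaces. These take the place of the coordinate vectors in the optimal-access bound. Section~\ref{sec:structure} shows that such functionals exist and that, once a small set of nodes is ignored, they can be grouped according to sets of at most $\lceil k/r\rceil$ nodes. Sections~\ref{sec:order} and \ref{sec:sharp} show that many different sets must occur.

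\section{Problem statement and structural lemmas}\label{sec:structure}

An $(n,k,\ell)$ MDS array code over a field $F$ is a subspace of $(F^\ell)^n$ of dimension $k\ell$ in which any $k$ of the $n$ coordinates (nodes) determine the codeword. The first $k$ nodes are the data nodes, and $r=n-k\ge2$.

\begin{definition}[{\sc MSR code}]
An $(n,k,\ell)$ MDS array code is an MSR code if $r\mid\ell$ and every data node is a linear function of $(n-1)\ell/r$ symbols, obtained by downloading $\ell/r$ linear combinations from each of the other nodes. The combinations may depend on both the failed node and the helper.
\end{definition}

\begin{definition}[{\sc MSR family} \cite{AG21}]
Let $V=F^\ell$. Subspaces $H_1,\dots,H_K\subset V$ of dimension $\ell/r$ form an $(\ell,r)$ MSR family of size $K$ if there are invertible linear maps $\Phi_{t,j}$ on $V$, where $t\in[K]$, $0\le j\le r-1$ and $\Phi_{t,0}=I$, such that
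\begin{align}
 V&=\textstyle\bigoplus_{j=0}^{r-1}\Phi_{t,j}(H_t)\quad\text{for all }t,\label{eq:span}\\
 \Phi_{t,j}(H_s)&=H_s\quad\text{for all $j$ and all }s\ne t.\label{eq:inv}
\end{align}
\end{definition}
Every subfamily of an MSR family is an MSR family. We use two known results about codes.

\begin{proposition}[{\cite[Thm.~2]{Tamo14}, \cite[Prop.~2]{AG21}}]\label{prop:reduction}
If a $(k+r,k,\ell)$ MSR code over $F$ exists, then there is an $(\ell,r)$ MSR family of size $k-1$ over $F$.
\end{proposition}

\begin{proposition}[\cite{Wang16}]\label{prop:upper}
For all $r\ge2$ and $m\ge1$, and every sufficiently large finite field, there is an MSR code with $r$ parity nodes, $k=m(r+1)$ and $\ell=r^m$.
\end{proposition}
Setting some data nodes to zero gives $\ell^*(k,r)\le r^m$ for all $k\le m(r+1)$.

The following conventions hold until the end of Sec.~\ref{sec:sharp}. The integer $m\ge2$ is fixed, $r$ is large in terms of $m$, and implied constants depend only on $m$. We are given an $(\ell,r)$ MSR family of size $K$ over an arbitrary field, where
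\[
 (m-1)r<K\le mr,\qquad \ell\le r^m .
\]
The last assumption is harmless because none of our lower bounds exceeds $r^m$. We put
\[
 \eps=r^{-1/(3m+4)},\qquad w_0=\lfloor 8m^2\ln r\rfloor,\qquad w_1=w_0+\lceil 2m\eps^{-1}\ln r\rceil+1 .
\]
Since $(1+\eps)^{w_1-w_0}>r^m\ge\ell$, any chain $N_{w_0}\subseteq\dots\subseteq N_{w_1}$ of nonzero subspaces of the dual space $V^*$ satisfies
\begin{equation}\label{eq:pigeon}
 \dim N_{w+1}\le(1+\eps)\dim N_w\quad\text{for some }w .
\end{equation}
For a set $z$ and an element $u$ we abbreviate $z\cup\{u\}$ and $z\setminus\{u\}$ to $z+u$ and $z-u$.

\subsection{Functionals and their supports}
For $\phi\in V^*$ let $\pi_t(\phi)$ be the restriction of $\phi$ to $H_t$. The \emph{support} of $\phi$ is $\supp\phi=\{t:\pi_t(\phi)\ne0\}$, and its size is the \emph{weight} of $\phi$. For a subspace $N\subseteq V^*$ and a set $X\subseteq[K]$ let
\[
 \sigma_X(N)=\sum_{u\in X}\dim\pi_u(N).
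\]
If $\cB$ is a basis of $N$, then
\begin{equation}\label{eq:upper}
 \sigma_X(N)\le\sum_{b\in\cB}|X\cap\supp b| .
\end{equation}
We say that the index $u$ \emph{carries} $\phi$ into a subspace $N^+$ if the composition $\phi\Phi_{u,j}$ lies in $N^+$ for every $j$.

\begin{lemma}\label{lem:basic}
(a) $\supp(\phi\Phi_{u,j})\subseteq\supp\phi+u$.

(b) The linear map $\Psi_u:\phi\mapsto\big(\pi_u(\phi\Phi_{u,j})\big)_{j=0}^{r-1}$ is injective.

(c) Suppose that every element of some basis of $N$ is carried into $N^+$ by at least $h$ indices from $X$. Then $h\dim N\le r\,\sigma_X(N^+)$.
\end{lemma}
\begin{IEEEproof}
Part (a) follows from \eqref{eq:inv}. If $\Psi_u(\phi)=0$, then $\phi$ vanishes on every $\Phi_{u,j}(H_u)$, so $\phi=0$ by \eqref{eq:span}. This proves (b). By (b), the basis elements that $u$ carries into $N^+$ have linearly independent images in $\pi_u(N^+)^r$, so there are at most $r\dim\pi_u(N^+)$ of them. Summing over $u\in X$ gives (c).
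\end{IEEEproof}

It is useful to keep in mind the following optimal-access family, in which $K=mr$ and $\ell=r^m$. The space $V$ has a basis $\{e_x\}$ indexed by $x\in\mathbb Z_r^m$, and $H_{(i,a)}=\Span\{e_x:x_i=a\}$. For $j\neq0$ the map $\Phi_{(i,a),j}$ fixes $e_x$ if $x_i\ne a$, and otherwise adds to it the basis vector obtained by shifting $x_i$ by $j$. Every coordinate functional has weight $m$, and its images under $\Phi_{u,j}$ involve one other coordinate functional, in whose support $u$ has replaced one index. We will find an approximate copy of this structure in every family that is close to optimal.

\subsection{A functional of small weight}
The next lemma is the only place where we need the sum in \eqref{eq:span} to be direct. Its proof follows the idea of \cite{AG21} of tracking the dimension of the space of maps that preserve a subfamily. Linear independence of products of the maps $\Phi_{t,j}$ was used earlier in \cite{Goparaju14}.

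\begin{lemma}\label{lem:short}
There is a nonzero functional of weight at most $w_0$.
\end{lemma}
\begin{IEEEproof}
For $J\subseteq[K]$ let $A_J$ be the algebra of linear maps on $V$ that send $H_s$ into $H_s$ for every $s\notin J$. For $t\notin J$ let $d_t$ be the dimension of the space of restrictions of elements of $A_J$ to $H_t$. We claim that
\begin{equation}\label{eq:growth}
 \dim A_{J+t}\ge\dim A_J+(r-1)d_t .
\end{equation}
Choose a $d_t$-dimensional subspace $A'\subseteq A_J$ on which restriction to $H_t$ is injective. The spaces $A_J$ and $\Phi_{t,j}A'$, $1\le j\le r-1$, lie in $A_{J+t}$. Suppose that $\sum_{j=0}^{r-1}\Phi_{t,j}a_j=0$, where $a_0\in A_J$ and $a_j\in A'$ for $j\ge1$. Every $a_j$ sends $H_t$ into $H_t$, so by \eqref{eq:span} every $a_j$ vanishes on $H_t$. Hence $a_j=0$ for $j\ge1$, and then $a_0=0$. This proves \eqref{eq:growth}.

Suppose that no nonzero functional has its support in $J$. Then the subspaces $H_t$, $t\notin J$, span $V$. A map is determined by its restrictions to them, so $d_t\ge(\dim A_J)/K$ for some $t\notin J$. By \eqref{eq:growth}, adding this $t$ to $J$ multiplies $\dim A_J$ by at least $1+(r-1)/K\ge1+1/(2m)$.

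Start with $J=\emptyset$ and repeat this step for as long as possible. Since $1\le\dim A_J\le\ell^2\le r^{2m}$, the process stops with $|J|\le 2m\ln r/\ln(1+\frac1{2m})\le8m^2\ln r$. At that point $J$ contains the support of a nonzero functional.
\end{IEEEproof}

\subsection{Grouping functionals into cells}
We need a standard pruning argument, which is proved in the Appendix for completeness.

\begin{lemma}\label{lem:prune}
Let $X$ be a finite set, let $1\le p\le|X|$ and $\theta>0$, and let $\cY$ be a family of at most $\theta^p\binom{|X|}{p}$ subsets of $X$ of size $p$. Then there is a family $\cG$ of subsets of $X$ that contains $\emptyset$, is closed under taking subsets, and is disjoint from $\cY$, such that for every $z\in\cG$ at most $2^{|z|}\theta|X|$ elements $u\in X$ satisfy $z+u\notin\cG$.
\end{lemma}

The following proposition is the main structural statement. The sampling step in its proof is of a kind familiar from randomized basis computations, see e.g.\ \cite{Clarkson95}.

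\begin{proposition}\label{prop:cells}
There are a set $\Omega\subseteq[K]$ with $|\Omega|\ge K-O(\eps r)$, a family $\cZ\ni\emptyset$ of subsets of $\Omega$ of size at most $m$, called \emph{cells}, and subspaces $E_w(z)\subseteq V^*$ for $z\in\cZ$ and $w_0\le w\le w_1$, with the following properties. For $X\subseteq\Omega$ write
\[
 E_w[X]=\sum_{z\in\cZ,\;z\subseteq X}E_w(z).
\]
\begin{itemize}
\item[(C1)] $E_{w_0}(\emptyset)\ne0$, and $E_w(z)\subseteq E_{w+1}(z)$ for $w<w_1$.
\item[(C2)] $\pi_u(E_w(z))=0$ for all $u\in\Omega\setminus z$.
\item[(C3)] For every cell $z$, all but $O(\eps r)$ indices $u\in\Omega$ are \emph{admissible} for $z$. This means that $u\notin z$ and that, for all $w<w_1$, the index $u$ carries every element of $E_w(z)$ into $E_{w+1}[z+u]$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
For $X\subseteq[K]$ let $L_w(X)$ be the span of the functionals of weight at most $w$ whose support lies in $X$. Let $J_0$ be the support of the functional in Lemma~\ref{lem:short}. Put $T=\lceil\eps r\rceil$, let $J_1$ be a uniformly random $T$-subset of $[K]\setminus J_0$, and let $J=J_0\cup J_1$. Call an $(m+1)$-set $y$ disjoint from $J$ \emph{regular} if
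\begin{equation}\label{eq:regular}
 L_w(J\cup y)=\sum_{t\in y}L_w\big(J\cup(y-t)\big)\qquad\text{for all }w_0\le w\le w_1 .
\end{equation}

Let $y$ be chosen uniformly after $J_1$. Equivalently, we choose a uniform $(T+m+1)$-subset $G$ of $[K]\setminus J_0$, then a uniform $(m+1)$-subset $y$ of $G$, and put $J_1=G\setminus y$. Fix $G$. Choose a basis of $L_{w_0}(J_0\cup G)$ that consists of functionals of weight at most $w_0$. Extend it to a basis of $L_{w_0+1}(J_0\cup G)$ by functionals of weight at most $w_0+1$, and continue up to $w_1$. If $y$ is not contained in the support of any of the chosen functionals, then each of them omits some $t\in y$, and \eqref{eq:regular} holds. We have chosen at most $\ell$ functionals, so $y$ fails to be regular with probability at most
\[
 \frac{\ell\binom{w_1}{m+1}}{\binom{T+m+1}{m+1}}\le r^m\Big(\frac{w_1}{T}\Big)^{m+1}
 =O\Big(\frac{(\ln r)^{m+1}}{r\,\eps^{2m+2}}\Big)=O\big(\eps^{m+2}(\ln r)^{m+1}\big).
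\]
For large $r$ this is less than $\eps^{m+1}$.

Fix $J_1$ for which the fraction of irregular sets is at most $\eps^{m+1}$, and let $\Omega=[K]\setminus J$. Apply Lemma~\ref{lem:prune} to the irregular sets, with $X=\Omega$, $p=m+1$ and $\theta=\eps$, to obtain a family $\cG$. Define
\[
 \cZ=\{z\in\cG:|z|\le m\},\qquad E_w(z)=L_w(J\cup z).
\]
The bound on $|\Omega|$ and properties (C1), (C2) are immediate.

For a cell $z$, all but $m+2^m\eps K=O(\eps r)$ indices $u\in\Omega$ satisfy $u\notin z$ and $z+u\in\cG$. By Lemma~\ref{lem:basic}(a), such an index carries $E_w(z)$ into $L_{w+1}(J\cup(z+u))$. If $|z|<m$, then $z+u$ is a cell. If $|z|=m$, then $z+u$ is regular, its $m$-subsets are cells, and \eqref{eq:regular} applies. In both cases $u$ is admissible.
\end{IEEEproof}

Any sum of spaces $E_w(z)$ has a basis in which each element $b$ is taken from one of the summands. We call the corresponding cell $z(b)$ the \emph{label} of $b$, and speak of a \emph{labeled basis}. By (C2), we have $\Omega\cap\supp b\subseteq z(b)$.

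For an $m$-subset $z$ of a set $X\subseteq\Omega$, let
\[
 e_w(z,X)=\dim E_w[X]-\dim\sum_{z'\in\cZ,\;z'\subseteq X,\;z'\ne z}E_w(z') .
\]
This is the dimension that is lost when $z$ is left out. It equals zero if $z$ is not a cell.

\begin{lemma}\label{lem:count}
Let $X\subseteq\Omega$. For every $w$ we have $\sum_z e_w(z,X)\le\dim E_w[X]$. Moreover, at most $\ell$ sets $z$ satisfy $e_w(z,X)>0$ for some $w$.
\end{lemma}
\begin{IEEEproof}
Take a labeled basis of $E_{w_0}[X]$ and extend it successively to labeled bases of $E_w[X]$ for $w\le w_1$. At least $e_w(z,X)$ elements of the basis of $E_w[X]$ have label $z$, since the others lie in the sum that defines $e_w(z,X)$. Both claims follow.
\end{IEEEproof}

\section{A lower bound for all rates}\label{sec:order}

In this section we compare the upper bound \eqref{eq:upper} with the lower bound in Lemma~\ref{lem:basic}(c). A similar double count underlies the optimal-access bounds of \cite{Tamo14,Balaji22}. If $\ell$ is small, then after a few more indices are ignored, almost all cells of size $m$ are redundant. The smaller cells then span a nearly invariant subspace, and the two bounds contradict each other.

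\begin{theorem}\label{thm:order}
For every $m\ge2$ there are constants $c,C>0$ such that the following holds for large $r$. If there is an $(\ell,r)$ MSR family of size $K=(m-1+\alpha)r$, where $C\eps\le\alpha\le1$, then
\[
 \ell\ge c\,\alpha^{2m}r^m .
\]
\end{theorem}
\begin{IEEEproof}
Let $s=\lceil\alpha r/8\rceil$ and $\theta=\alpha/(2^{m+2}m)$. We will show that $\ell>\theta^m\binom{s+m}{m}$. This suffices because $\binom{s+m}{m}\ge s^m/m!$. Assume the contrary.

Let $S$ be a uniformly random $s$-subset of $\Omega$, and let $\Omega'=\Omega\setminus S$. Call an $m$-set $z\subseteq\Omega'$ \emph{essential} if $e_w(z,S\cup z)>0$ for some $w$. Conditioning on $S\cup z$ and using Lemma~\ref{lem:count}, we see that a uniformly random $z$ is essential with probability at most $\ell/\binom{s+m}{m}\le\theta^m$. Fix $S$ for which the fraction of essential sets is at most $\theta^m$. Apply Lemma~\ref{lem:prune} to the essential sets, with $X=\Omega'$ and $p=m$, to obtain a family $\cG'$. Define
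\[
 \cZ'=\{z\in\cZ:\ z\setminus S\in\cG',\ |z\setminus S|\le m-1\},\qquad N_w=\sum_{z\in\cZ'}E_w(z).
\]
By (C1), the spaces $N_w$ are nonzero and increase with $w$.

Let $z\in\cZ'$, and let $u\in\Omega'$ be an admissible index such that $(z\setminus S)+u\in\cG'$. We claim that $u$ carries $E_w(z)$ into $N_{w+1}$. By (C3), it is enough to show that $E_{w+1}(z')\subseteq N_{w+1}$ for every cell $z'\subseteq z+u$. Note that $z'\setminus S\in\cG'$. If $|z'\setminus S|\le m-1$, then $z'\in\cZ'$ and we are done. Otherwise $z'$ is an $m$-subset of $\Omega'$ that belongs to $\cG'$, so it is not essential. Then $E_{w+1}(z')$ lies in the sum of the spaces $E_{w+1}(z'')$ over the cells $z''\subseteq S\cup z'$ other than $z'$. For each of these, $z''\setminus S$ is a proper subset of $z'$, so $z''\in\cZ'$. The claim follows.

For every $z\in\cZ'$, the number of indices $u$ to which the claim applies is at least
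\[
 K-O(\eps r)-s-2^{m-1}\theta mr\ \ge\ (m-1+\alpha/2)\,r ,
\]
provided that $C$ is large enough. On the other hand, each element of a labeled basis of $N_{w+1}$ has at most $m-1$ support indices in $\Omega'$. Lemma~\ref{lem:basic}(c) and \eqref{eq:upper} give
\[
 (m-1+\alpha/2)\dim N_w\le\sigma_{\Omega'}(N_{w+1})\le(m-1)\dim N_{w+1}
\]
for all $w_0\le w<w_1$. If $C\ge2m$, this contradicts \eqref{eq:pigeon}.
\end{IEEEproof}

\section{A lower bound with the sharp leading constant}\label{sec:sharp}

When $K$ is close to $mr$, the double count of the previous section is nearly tight for the span of all the cells. We use this to extract a purely combinatorial object, in which any index can be inserted into a label in exchange for one of its elements. We then count the labels by means of a random sequence of exchanges.

\begin{theorem}\label{thm:sharp}
For every $m\ge2$ there is a constant $C$ such that the following holds for large $r$. If there is an $(\ell,r)$ MSR family of size $K$, where $(m-1)r<K\le mr$, then
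\[
 \ell\ge\big(1-C\eta^{1/(m+1)}\big)\,r^m,\qquad\text{where }\eta=m-\frac Kr+\eps .
\]
\end{theorem}

\subsection{A counting lemma}
Below, $(m)_j=m(m-1)\cdots(m-j+1)$.

\begin{lemma}\label{lem:exchange}
Let $X$ be a set of size $\nu r$. Let $\cB$ be a nonempty finite set in which every element $b$ is labeled by an $m$-subset $z(b)\subseteq X$. Suppose that for each $u\in X$ we are given a partial map $\tau_u$ from $\cB$ to $\cB$, and that:
\begin{itemize}
\item[(i)] every element has at most $r$ preimages under each $\tau_u$;
\item[(ii)] if $\tau_u(b)$ is defined, then $u\notin z(b)$ and $z(\tau_u(b))=z(b)-t+u$ for some $t\in z(b)$;
\item[(iii)] $\tau_u(b)$ is undefined for at most a $\gamma$ fraction of the pairs $(b,u)\in\cB\times X$.
\end{itemize}
Then
\begin{equation}\label{eq:exchange}
 |\cB|\ge\frac{(\nu r)^m}{m!}\Bigg(1-\sum_{j=0}^{m-1}\frac{(m)_j}{\nu^j}\Big(\gamma+\frac jm\Big)\Bigg).
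\end{equation}
\end{lemma}
\begin{IEEEproof}
Choose $b_0\in\cB$ and $u_1,\dots,u_m\in X$ independently and uniformly. Let $b_j=\tau_{u_j}(b_{j-1})$ for as long as this is defined. Let $\mathcal E_j$ be the event that $b_j$ is defined and $u_1,\dots,u_j$ are distinct elements of $z(b_j)$. The event $\mathcal E_0$ always holds. By (i), for any $b\in\cB$ and $v_1,\dots,v_j\in X$,
\begin{equation}\label{eq:point}
 \Pr(b_j=b,\ u_1=v_1,\dots,u_j=v_j)\le\frac{r^j}{|\cB|\,|X|^j}=\frac{1}{\nu^j|\cB|}.
\end{equation}

Suppose that $\mathcal E_j$ holds and $\mathcal E_{j+1}$ fails. By (ii), either $\tau_{u_{j+1}}(b_j)$ is undefined, or the element that it removes from the label is one of $u_1,\dots,u_j$. Fix a pair $(b_j,u_{j+1})=(b,u)$. There are $(m)_j$ sequences of $j$ distinct elements of $z(b)$. If $\tau_u(b)$ is defined, then exactly a $j/m$ fraction of them contain the removed element. Since $u_{j+1}$ is independent of the earlier choices, \eqref{eq:point} and (iii) give
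\[
 \Pr(\mathcal E_j\setminus\mathcal E_{j+1})\le\frac{(m)_j}{\nu^j}\Big(\gamma+\frac jm\Big).
\]
Thus $\Pr(\mathcal E_m)$ is at least the expression in the large parentheses in \eqref{eq:exchange}.

If $\mathcal E_m$ holds, then $\{u_1,\dots,u_m\}$ is the label of some element of $\cB$. Hence $\Pr(\mathcal E_m)\le m!\,|\cB|/|X|^m$, and \eqref{eq:exchange} follows.
\end{IEEEproof}

For $\nu=m$ and $\gamma=0$ the sum in \eqref{eq:exchange} telescopes:
\begin{equation}\label{eq:telescope}
 \sum_{j=0}^{m-1}\frac{(m)_j}{m^j}\cdot\frac jm=\sum_{j=0}^{m-1}\Big(\frac{(m)_j}{m^j}-\frac{(m)_{j+1}}{m^{j+1}}\Big)=1-\frac{m!}{m^m}.
\end{equation}
The right-hand side of \eqref{eq:exchange} then equals $r^m$, the dimension of the example in Sec.~\ref{sec:structure}.

\subsection{Proof of Theorem~\ref{thm:sharp}}
Put $q=\eta^{1/(m+1)}$. We may assume that $q$ is smaller than any given constant depending on $m$, since otherwise the claim is vacuous for large $C$. In particular, $\eps\le\eta\le q$.

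By \eqref{eq:pigeon}, we can fix $w$ such that the spaces $N=E_w[\Omega]$ and $N^+=E_{w+1}[\Omega]$, of dimensions $d\geq 1$ and $d^+$, satisfy $d^+\le(1+\eps)d$. Applying (C3) and Lemma~\ref{lem:basic}(c) to a labeled basis of $N$, we obtain
\begin{equation}\label{eq:lower}
 \sigma_X(N^+)\ge\Big(\frac{|X|}{r}-O(\eps)\Big)d\qquad\text{for every }X\subseteq\Omega .
\end{equation}

\vspace{.05in}
{\sc I. The cells inside a random set span a small subspace.}
Fix a labeled basis of $N^+$. For $u\in\Omega$ let $B_u$ be the span of the basis elements whose label contains $u$, and let $p_u:N^+\to B_u$ be the coordinate projection. By (C2), we have $\pi_u=\pi_up_u$ on $N^+$. Hence the space $D_u=B_u\cap\ker\pi_u$ has dimension $\dim B_u-\dim\pi_u(N^+)$.

Let $d_0$ be the number of basis elements whose label has size less than $m$. Then $\sum_u\dim B_u\le md^+-d_0$. Since $|\Omega|/r\ge m-O(\eta)$, inequality \eqref{eq:lower} gives
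\begin{equation}\label{eq:defect}
 d_0+\sum_{u\in\Omega}\dim D_u\le md^+-\sigma_\Omega(N^+)=O(\eta d).
\end{equation}

Let $X\subseteq\Omega$ and $\phi\in E_{w+1}[X]$. For $u\in\Omega\setminus X$ we have $\pi_u(\phi)=0$, so $p_u(\phi)\in D_u$. If all these projections vanish, then $\phi$ is a combination of basis elements whose labels lie in $X$. Therefore $\dim E_{w+1}[X]$ is at most the number of such basis elements plus $\sum_u\dim D_u$. Put $s=\lceil qr\rceil$, and let $X$ be a uniformly random $(s+m)$-subset of $\Omega$. By \eqref{eq:defect},
\begin{equation}\label{eq:random}
 \mathbb E\,\dim E_{w+1}[X]\le d^+\,\frac{\binom{s+m}{m}}{\binom{|\Omega|}{m}}+O(\eta d).
\end{equation}

Now let $S$ be a uniformly random $s$-subset of $\Omega$, and let $z$ be a uniformly random $m$-subset of $\Omega'=\Omega\setminus S$. By Lemma~\ref{lem:count}, the mean of $e_{w+1}(z,S\cup z)$ is at most the right-hand side of \eqref{eq:random} divided by $\binom{s+m}{m}$. There are at most $\binom{|\Omega|}{m}$ choices of $z$, and $\binom{|\Omega|}{m}/\binom{s+m}{m}=O(q^{-m})$. So we can fix $S$ such that
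\begin{equation}\label{eq:total}
 \sum_{z\subseteq\Omega',\,|z|=m}e_{w+1}(z,S\cup z)\le d^++O(\eta q^{-m}d)=(1+O(q))\,d .
\end{equation}
Note that $|\Omega'|=(m-O(q))r$.

\vspace{.05in}
{\sc II. The cells of size $m$ in $\Omega'$ are nearly independent.}
Call a cell \emph{outer} if it is an $m$-subset of $\Omega'$. Let $W$ be the sum of the spaces $E_{w+1}(z)$ over all the other cells. These cells have at most $m-1$ elements in $\Omega'$. Extending a labeled basis of $W$ to a labeled basis of $N^+$ and using \eqref{eq:upper} and \eqref{eq:lower}, we obtain
\[
 (m-O(q))\,d\le\sigma_{\Omega'}(N^+)\le md^+-\dim W .
\]
Hence $\dim W=O(qd)$.

For an outer cell $z$ let $a(z)=\dim\big((E_{w+1}(z)+W)/W\big)$. No other cell contained in $S\cup z$ is outer, so $a(z)\le e_{w+1}(z,S\cup z)$. By \eqref{eq:total},
\[
 \sum_{z\text{ outer}}a(z)\le(1+O(q))\,d .
\]

Choose a set $\cB$ of functionals, each taken from a space $E_w(z)$ with $z$ outer and labeled by that cell, whose images form a basis of $(N+W)/W$. Then $\cB$ is linearly independent, and
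\[
 (1-O(q))\,d\le|\cB|\le\ell .
\]
Let $\cB(z)$ be the set of elements of $\cB$ with label $z$. For every outer $z$ choose a subspace $R(z)\subseteq E_{w+1}(z)$ of dimension $a(z)-|\cB(z)|$ such that $E_{w+1}(z)\subseteq W+R(z)+\Span\cB(z)$. Put $U=W+\sum_zR(z)$. Then
\[
 \dim U\le\dim W+\sum_za(z)-|\cB|=O(qd).
\]
The space $U$ is spanned by functionals with at most $m$ support indices in $\Omega$, so \eqref{eq:upper} gives
\begin{equation}\label{eq:U}
 \sigma_{\Omega'}(U)=O(q|\cB|).
\end{equation}
By construction, for every $X\subseteq\Omega$,
\begin{equation}\label{eq:local}
 E_{w+1}[X]\subseteq U+\Span\{b'\in\cB:z(b')\subseteq X\}.
\end{equation}

\vspace{.05in}
{\sc III. The exchange maps.}
Fix $u\in\Omega'$, and let $\cB_u$ be the set of $b\in\cB$ such that $u$ is admissible for $z(b)$. Form a bipartite graph by joining $b\in\cB_u$ to $b'\in\cB$ whenever
\[
 u\in z(b')\subseteq z(b)+u .
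\]
Let $\mathcal A\subseteq\cB_u$, and let $\Gamma(\mathcal A)$ be its set of neighbors. By (C3), \eqref{eq:local} and (C2), for $b\in\mathcal A$ each of the $r$ components of $\Psi_u(b)$ lies in
\[
 \pi_u(U)+\Span\{\pi_u(b'):b'\in\Gamma(\mathcal A)\}.
\]
Since $\mathcal A$ is linearly independent and $\Psi_u$ is injective,
\[
 |\mathcal A|\le r|\Gamma(\mathcal A)|+r\dim\pi_u(U).
\]

The deficiency form of Hall's theorem \cite{Ore55} states that if every set of left vertices of a bipartite graph exceeds its neighborhood in size by at most $\delta$, then some matching covers all but at most $\delta$ left vertices. Apply it after replacing each $b'$ by $r$ copies. We obtain a partial map $\tau_u$ that sends elements of $\cB_u$ to their neighbors, is at most $r$-to-one, and is undefined on at most $r\dim\pi_u(U)$ elements of $\cB_u$.

These maps satisfy conditions (i) and (ii) of Lemma~\ref{lem:exchange} with $X=\Omega'$. By (C3) and \eqref{eq:U}, the number of pairs $(b,u)$ for which $\tau_u(b)$ is undefined is at most
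\[
 O(\eps r)|\cB|+r\,\sigma_{\Omega'}(U)=O(q)\,|\cB|\,|\Omega'| .
\]
So the lemma applies with $\nu=m-O(q)$ and $\gamma=O(q)$. Together with \eqref{eq:telescope}, it gives
\[
 \ell\ge|\cB|\ge\frac{(\nu r)^m}{m!}\Big(\frac{m!}{m^m}-O(q)\Big)=(1-O(q))\,r^m .
\]
This proves the theorem. \hfill\IEEEQED

\section{The sub-packetization of MSR codes of fixed rate}\label{sec:codes}

We now translate the two bounds into statements about codes.

\begin{theorem}\label{thm:codes}
The following statements hold as $r\to\infty$.

(a) Let $m\ge1$ be a fixed integer. If $mr-o(r)\le k\le m(r+1)$, then $\ell^*(k,r)=(1-o(1))r^m$. If $mr\le k\le m(r+1)$, then
\[
 \Big(1-O\big(r^{-\frac1{(m+1)(3m+4)}}\big)\Big)\,r^m\le\ell^*(k,r)\le r^m .
\]

(b) If $k/(k+r)=R$ is fixed, $0<R<1$, then $\ell^*(k,r)=\Theta\big(r^{\lceil R/(1-R)\rceil}\big)$.

(c) Let $M$ be fixed. Uniformly over $k\le Mr$,
\[
 \ell^*(k,r)\ge(1-o(1))\,r^{k/r}.
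\]
If, in addition, $(k-1)/r$ is at distance at least $1/\ln r$ from the integers and $r$ is large in terms of $M$, then $\ell^*(k,r)\ge r^{(k-1)/r}$.

(d) Let $m\ge1$ be a fixed integer. Every MSR code with $\ell\le r^m$ has $k\le mr+O\big(r^{1-1/(3m+7)}\big)$.
\end{theorem}
\begin{IEEEproof}
The upper bounds on $\ell^*$ follow from Proposition~\ref{prop:upper}. For the lower bounds, Proposition~\ref{prop:reduction} gives an MSR family of size $k-1$, and we may pass to any subfamily. We always have $\ell\ge r$ because $r\mid\ell$. This settles the case $m=1$ in (a) and the case $R\le1/2$ in (b).

(a) Apply Theorem~\ref{thm:sharp} with $K=\min(k-1,mr)$. Then $\eta=o(1)$, and $\eta\le2\eps$ if $k\ge mr$.

(b) Apply Theorem~\ref{thm:order} with $m=\lceil R/(1-R)\rceil$ and $K=k-1$. Here $\alpha$ tends to a positive constant.

(c) Let $x=(k-1)/r$. Since $r^{k/r}=(1+o(1))r^x$, it is enough to compare $\ell$ with $r^x$. If $x\le1$, then $\ell\ge r\ge r^x$. Otherwise write $x=m-1+\alpha$ with $0<\alpha\le1$. The integer $m\ge2$ takes finitely many values, and there are three cases.
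\begin{itemize}
\item If $\alpha<(\ln r)^{-2}$, then (a) gives $\ell\ge(1-o(1))r^{m-1}=(1-o(1))r^x$. The same bound holds for a family of size larger than $(m-1)r$, because we may discard subspaces.
\item If $(\ln r)^{-2}\le\alpha\le1-(\ln r)^{-1/2}$, then Theorem~\ref{thm:order} gives $\ell\ge c(\ln r)^{-4m}r^m\ge e^{-\sqrt{\ln r}}\,r^m\ge r^x$.
\item If $\alpha>1-(\ln r)^{-1/2}$, then Theorem~\ref{thm:sharp} gives $\ell\ge(1-o(1))r^m\ge(1-o(1))r^x$. If also $\alpha\le1-1/\ln r$, then $r^x\le r^m/e$, so $\ell\ge r^x$.
\end{itemize}
This proves both claims.

(d) Use Theorem~\ref{thm:order} with $m+1$ in place of $m$, so that $\eps=r^{-1/(3m+7)}$. If $k-1\ge mr+\lceil C\eps r\rceil$, then a subfamily of that size gives $\ell\ge c(C\eps)^{2m+2}r^{m+1}$. For large $r$ this exceeds $r^m$.
\end{IEEEproof}

We remark that the lower bounds also apply to codes that repair a node optimally from any $d<n-1$ helpers. Keeping only the data nodes and $d-k+1$ parity nodes leaves an MSR code in the sense of this paper, so the bounds hold with $d-k+1$ in place of $r$.

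\appendix[Proof of Lemma~\ref{lem:prune}]
Define \emph{bad} subsets of $X$ by downward induction on their size. A set of size $p$ is bad if it belongs to $\cY$. A set $x$ of size less than $p$ is bad if $x+u$ is bad for more than $\theta|X|$ elements $u\notin x$. Larger sets are not bad.

Suppose that $\emptyset$ is bad. Adding one element at a time, we find more than $(\theta|X|)^p$ sequences of $p$ distinct elements that form a member of $\cY$. Then $|\cY|>\theta^p|X|^p/p!\ge\theta^p\binom{|X|}{p}$, a contradiction.

Let $\cG$ be the family of sets that have no bad subset. It contains $\emptyset$, is closed under taking subsets, and is disjoint from $\cY$. If $z\in\cG$ and $z+u\notin\cG$, then $x+u$ is bad for some $x\subseteq z$ with $|x|<p$. The set $x$ is not bad, so it accounts for at most $\theta|X|$ elements $u$. There are at most $2^{|z|}$ choices of $x$, and the lemma follows. \hfill\IEEEQED

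\end{document}
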